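\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\title{On the charge and the mass of the photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}

The charge of light is defined in a general renormalizable gauge theory
with a multiplet of photons. At tree level it obeys the sharp inequality
$e\,e_\gamma\le m^2/\Lambda^2$, where $m$ is the largest photon mass and
$\Lambda$ is fixed by the other particles. If the couplings are
perturbative and the other vector bosons and the new partners of the
electron lie at or above the weak scale, then
$e_\gamma/e<4\cdot10^{-56}$ for $m\le10^{-18}$~eV. This is nine orders
of magnitude below the best published limit. For a triplet of photons
the charge is bounded by the product of the three masses, and vanishes
if electric charge is exactly conserved. A renormalizable triplet model
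in which ordinary light is charged is constructed.

\end{abstract}

Limits on the electric charge $e_\gamma$ of the photon come both from
the laboratory and from the sky. The deflection of a laser beam gives
$e_\gamma/e<8.5\cdot10^{-17}$ \cite{SDL}, pulsar timing gives
$5\cdot10^{-30}$ \cite{Raffelt}, the images of extragalactic radio
sources give $3\cdot10^{-33}$ \cite{KP}, and the isotropy of the
microwave background gives about $10^{-35}$ \cite{CF}.

The strongest limit known to me is due to Altschul \cite{Altschul}.
Charged photons would collect Aharonov--Bohm phases in intergalactic
magnetic fields, and this would spoil radio interferometry. He found
$e_\gamma/e\lesssim10^{-32}$ if all photons have the same charge, and
$e_\gamma/e\lesssim10^{-46}$ if both signs occur. He stressed that no
complete theory stands behind these numbers.

That difficulty had been raised by Okun \cite{Okun05}. A charged photon
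must belong to a multiplet, and a Yang--Mills multiplet seems to require
degenerate partners of the electron, however small $e_\gamma$ is. He
left the case of a triplet open. Later he considered a heavy twin of the
electron, and remarked without proof that an SU(2) triplet with
$e_\gamma\ll e$ would need enormous Higgs multiplets \cite{Okun06}.

Other work does not close this gap. The Weinberg--Witten theorem
\cite{WW} covers neither massive photons nor Yang--Mills currents. The
SU(2) scheme of Wu et al.\ \cite{Wu} puts the electron and the positron
in one doublet, which forces $e_\gamma=2e$. Gabrielli et al.\
\cite{GMRV} built a renormalizable model of millicharged vector bosons,
but these are dark particles and light itself is neutral. Ignatiev and
Joshi \cite{IJ} related charge nonconservation to the mass of a single
photon.

In this note I define $e_\gamma$ for any gauge group, any number of
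photons and any pattern of symmetry breaking. The degeneracy argument of
ref.~\cite{Okun05} then becomes a sharp inequality, eq.~(\ref{main}).
The triplet obeys a stronger one, eq.~(\ref{triplet}). All derivations
are at tree level.

Consider a renormalizable gauge theory with scalars and Dirac fermions.
Abelian fields may have Stueckelberg masses, and neutrinos may be given
inert right-handed components. The gauge structure is forced on any
theory of spins $\le1$ whose tree amplitudes respect unitarity at high
energy \cite{LS,CLT}.

The colourless gauge fields take values in a compact Lie algebra. Their
kinetic term defines an invariant scalar product $a\cdot b$. The gauge
couplings are absorbed into the bracket, and $a\cdot[b,c]$ is totally
antisymmetric. An element $x$ acts on the real scalars $\phi$ by an
antisymmetric matrix $\theta_x$, and on the fermions by Hermitian
matrices $T^L_x$ and $T^R_x$:
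\begin{equation}
[\theta_a,\theta_b]=\theta_{[a,b]},\qquad [T_a,T_b]=iT_{[a,b]}.
\label{reps}
\end{equation}
Let $v=\langle\phi\rangle$. The matrix $S$ of squared vector masses is
given by
\begin{equation}
a\cdot Sb=(\theta_av)\cdot(\theta_bv)+\mbox{Stueckelberg term}.
\label{S}
\end{equation}
The last term vanishes if $a$ or $b$ is a commutator. Put
$m(x)=(x\cdot Sx)^{1/2}$, so that $|\theta_xv|\le m(x)$.

By \emph{photons} I mean the eigenvectors of $S$ with masses at most
$m$, and their linear combinations. Let $P$ be the projector on them.
The other vector bosons have masses at least $M$, where $M^2>2m^2$.

The vector coupling of the electron is the element $q$ defined by
$q\cdot x=\frac12(T_x^L+T_x^R)_{ee}$. Write
\begin{equation}
q=e\,u+q',\qquad Pu=u,\quad |u|=1,\quad Pq'=0 .
\end{equation}
Then $e^2=4\pi\alpha$ is the strength of the Coulomb force at distances
between $1/M$ and $1/m$. The state $u$ is the one that electron currents
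emit and absorb. It is ordinary light.

Now send a transverse photon wave $a_\nu$ through a slowly varying
potential $w{\cal A}_\mu$, where $w$ is a unit photon vector. To first
order in ${\cal A}$, and with its gradients neglected, the three-photon
vertex gives
\begin{equation}
(\partial^2+S-2iQ_w{\cal A}^\mu\partial_\mu)\,a_\nu=0,\qquad
Q_wa=iP[w,a].
\label{wave}
\end{equation}
This is the wave equation of a particle whose charge is the Hermitian
matrix $Q_w$.

Since $Q_w$ is imaginary and $u$ is real, opposite charges occur in $u$
with equal probabilities. Thus light is never emitted with one sign of
charge only, and the limit to compare with is $10^{-46}$. The root mean
square charge of light in the field $w$, and its largest value, are
\begin{equation}
e_\gamma(w)=|Q_wu|,\qquad e_\gamma=\max_{w}e_\gamma(w).
\end{equation}
Because $Q_wu=-Q_uw$, the same number $e_\gamma$ is the largest charge
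that any member of the multiplet has in the field $u$ of an electron.

Three more constants are needed. Let $g$ bound the gauge couplings of
the scalars, $|\theta_x\phi|\le g|x||\phi|$. Write the fermion mass term
as $\bar\psi_L({\cal M}_0+Y(\phi))\psi_R+{\rm h.c.}$, with $Y$ linear in
$\phi$, in the basis where ${\cal M}={\cal M}_0+Y(v)$ is diagonal with
entries $\mu_n\ge0$. Let $y$ bound the Yukawa couplings of the electron,
\begin{equation}
\sum_n\left(|Y(\phi)_{ne}|^2+|Y(\phi)_{en}|^2\right)\le2y^2|\phi|^2 .
\label{y}
\end{equation}
Let $\Delta$ be the smallest splitting $|\mu_n-\mu_e|$ among the other
fermions $n$ that are joined to the electron by a photon vertex. The
absence of degenerate partners means that $\Delta>0$.

The main result is this. \emph{In every such theory and for every field
$w$,}
\begin{equation}
e\,e_\gamma(w)\le\frac{m\,m(w)}{\Lambda^2}\le\frac{m^2}{\Lambda^2},
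\qquad
\frac1{\Lambda^2}=\frac{2y^2}{\Delta^2}+\frac{2g|q'|}{M^2-2m^2}.
\label{main}
\end{equation}

The proof starts from the identities (\ref{idV}), (\ref{idF}) and
(\ref{sum}) below. They are forms of the relations among couplings
known from tree unitarity \cite{LS,CLT}. What is added here is the
estimate that follows from them.

First, the commutator of two photons $a,b$ has only a small heavy part
$h(a,b)=(1-P)[a,b]$. Write
$\langle abc\rangle=v\cdot\theta_a\theta_b\theta_cv=-\langle cba\rangle$.
By eqs.~(\ref{reps}) and (\ref{S}),
$Sx\cdot[a,b]=\langle xba\rangle-\langle xab\rangle$ for any $x$. Add
the same expressions for $Sa\cdot[x,b]$ and $Sb\cdot[a,x]$. Four of the
six terms cancel, leaving
\begin{equation}
Sx\cdot[a,b]-x\cdot[Sa,b]-x\cdot[a,Sb]
=2\,(\theta_av)\cdot\theta_x\theta_bv .
\label{idV}
\end{equation}
If $h=h(a,b)\ne0$, take for $x$ the heavy vector with $Sx=h/|h|$. Then
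$|x|\le M^{-2}$, and so
\[
M^2|h(a,b)|\le2g\,m(a)m(b)+|h(Sa,b)|+|h(a,Sb)| .
\]
The vector $Sa$ is again a photon, with $m(Sa)\le m^2m(a)$ and
$|Sa|\le m^2|a|$. Iteration therefore gives a geometric series of ratio
$2m^2/M^2<1$, with a remainder that tends to zero. Its sum is
\begin{equation}
|h(a,b)|\le k\,m(a)m(b),\qquad k=\frac{2g}{M^2-2m^2}.
\label{h}
\end{equation}

Second, a photon $x$ can turn the electron into another fermion only
weakly. Gauge invariance of the mass term reads
\begin{equation}
T^L_x{\cal M}-{\cal M}T^R_x=iY(\theta_xv).
\label{idF}
\end{equation}
Put $l_n=(T^L_x)_{ne}$ and $r_n=(T^R_x)_{ne}$. The $ne$ and $en$ entries
of eq.~(\ref{idF}) give
\begin{align}
|Y(\theta_xv)_{ne}|^2+|Y(\theta_xv)_{en}|^2
&=|\mu_el_n-\mu_nr_n|^2+|\mu_nl_n-\mu_er_n|^2\nonumber\\
&\ge(\mu_n-\mu_e)^2\,(|l_n|^2+|r_n|^2).
\label{lr}
\end{align}
Collect the $l_n$ and $r_n$ with $n\ne e$ into a column $\xi_x$. By
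eqs.~(\ref{y}) and (\ref{lr}), $|\xi_x|^2\le2y^2m(x)^2/\Delta^2$.

Now take the $ee$ entry of $[T_a,T_b]=iT_{[a,b]}$ and average it over
the two chiralities. The intermediate electron drops out of the
commutator, and
\begin{equation}
q\cdot[a,b]={\rm Im}\,\xi_a^\dagger\xi_b .
\label{sum}
\end{equation}
Hence, for any two photons,
\[
e\,|u\cdot[a,b]|=|q\cdot[a,b]-q'\cdot h(a,b)|
\le\left(\frac{2y^2}{\Delta^2}+k|q'|\right)m(a)m(b).
\]
But $e_\gamma(w)$ is the maximum of $|u\cdot[w,b]|$ over unit photons
$b$, and $m(b)\le m$. This proves eq.~(\ref{main}).

For massless photons eq.~(\ref{main}) says that $e_\gamma\ne0$ requires
$\Delta=0$, which is the argument of ref.~\cite{Okun05}. For massive
photons a small charge does allow a large splitting.

The inequality is sharp. Take the group ${\rm U}(1)\times{\rm SU}(2)$
with couplings $e_0$ and $g_1\ll e_0$, a real scalar triplet $\phi$, and
a Dirac doublet with mass matrix $\mu_0+y\,\phi\cdot\sigma$, where
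$\mu_0>y|v|$. The electron is the lighter fermion, so $\Delta=2y|v|$.
There are four photons. Two are massless and two have mass $m=g_1|v|$.
Here $q'=0$, $e^2=e_0^2+g_1^2/4$, and the SU(2) part of $q$ has length
$g_1/2$. Therefore
\[
e\,e_\gamma=\frac{g_1^2}{2}=\frac{2y^2m^2}{\Delta^2},
\]
and eq.~(\ref{main}) is an equality. Charge is conserved in this model,
and the heavy fermion is the twin of ref.~\cite{Okun06}, with a charge
of magnitude $e-e_\gamma$. Owing to the fourth photon, no large
multiplets are needed.

To obtain numbers I make three assumptions.

(i) The colourless vector bosons other than the photons are no lighter
than the $W$, so that $M=80$~GeV.

(ii) Any new fermion joined to the electron by a photon vertex is
heavier than the electron by at least 100~GeV. This is about the LEP
limit on new charged leptons \cite{PDG}.

(iii) The couplings are perturbative: $y^2\le4\pi$, $g^2\le4\pi$ and
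$|q'|\le1$. In the Standard Model $|q'|$ is the vector coupling of the
electron to the $Z$, about $0.01$.

The known fermions need no assumption. Quarks do not enter
eq.~(\ref{sum}), because photons are colourless. For leptons, let
$\gamma_j$ be the photons of definite masses $m_j$. By eq.~(\ref{lr})
the massless ones have $l_n=r_n=0$. A massive one causes the decay
$\tau\to e\gamma_j$, $\mu\to e\gamma_j$ or $e\to\nu\gamma_j$. For a
parent of mass $\mu_p$ and much lighter products, the width is
$(|l_n|^2+|r_n|^2)\mu_p^3/(32\pi m_j^2)$. By the Cauchy--Schwarz
inequality in $j$, these decays contribute at most
$32\pi\sum_p\Gamma_p/\mu_p^3$ to $|\xi_x|^2/m(x)^2$, and so to
$1/\Lambda^2$. With the total widths for $\Gamma_p$, the $\tau$
dominates, and the sum is below $10^{-10}~{\rm GeV}^{-2}$.

Thus $1/\Lambda^2\le(2.514+1.108)\cdot10^{-3}~{\rm GeV}^{-2}$, or
$\Lambda>16.6$~GeV, and
\begin{equation}
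\frac{e_\gamma(w)}{e}<4\cdot10^{-20}\;\frac{m\,m(w)}{{\rm eV}^2}.
\label{num}
\end{equation}
The photon mass limit adopted by the Particle Data Group \cite{PDG} is
$10^{-18}$~eV, from the solar wind \cite{Ryutov}. With this value of $m$,
\begin{equation}
e_\gamma/e<4\cdot10^{-56}.
\label{limit}
\end{equation}

Mass limits based on static fields can fail when the mass comes from a
Higgs field, because the mass may then depend on the environment
\cite{ADG,GHH}. The proof above did not require $v$ to minimize the
potential, so it holds with the masses at the place of the test. In
intergalactic space the dispersion of a fast radio burst gives
$m<2.2\cdot10^{-14}$~eV \cite{Bonetti}. This alone yields
$e_\gamma/e<2\cdot10^{-47}$ in any field.

More can be said for the field assumed in ref.~\cite{Altschul}, which
is $3\cdot10^{-10}$~G in domains of 100~kpc. Its potential is
${\cal A}\simeq5\cdot10^{16}$~eV. Following Chibisov \cite{Chibisov},
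note that such a potential carries the energy density
$\frac12m(w)^2{\cal A}^2$. This cannot exceed the critical density,
$4\cdot10^{-11}~{\rm eV}^4$, so $m(w)<2\cdot10^{-22}$~eV. With only the
dispersion limit on $m$, eq.~(\ref{num}) then gives
\begin{equation}
e_\gamma(w)/e<2\cdot10^{-55}
\end{equation}
in the same field for which the limit $10^{-46}$ was obtained.

Let me turn to the triplet, that is, to exactly three photons with
masses $m_1\le m_2\le m_3$. They are not assumed to form an SU(2)
subalgebra. An antisymmetric trilinear form in three dimensions has one
component, so $e_\gamma=|\gamma_1\cdot[\gamma_2,\gamma_3]|$, and the
charges in any field $w$ are $0,\pm e_\gamma$.

The tool here is an inequality for Hermitian $N\times N$ matrices. With
$\|X\|^2=\tr X^\dagger X$ and $D=N(N^2-1)/12$,
\begin{equation}
\bigl|\tr A[B,C]\bigr|^2\le\sqrt D\;\|[A,B]\|\,\|[B,C]\|\,\|[C,A]\| .
\label{iso}
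\end{equation}
It is an equality for the three spin matrices of dimension $N$. I have
not met it in the literature, although cutting a spectrum at its gaps,
as in the following proof, is a familiar way of treating almost
commuting matrices.

Let $A$ be diagonal, with entries $\alpha_1\le\dots\le\alpha_N$ and gaps
$d_i=\alpha_{i+1}-\alpha_i$. Fix $\delta>0$ and write $A=A'+A''$, where
$A''$ is diagonal and traceless with gaps $\min(d_i,\delta)$. Then
\[
\|A''\|^2=\frac1N\sum_{i<j}(\alpha''_j-\alpha''_i)^2
\le\frac{\delta^2}N\sum_{i<j}(j-i)^2=\delta^2D .
\]
The gaps of $A'$ are $\max(d_i-\delta,0)\le d_i^2/4\delta$, whence
$|\alpha'_i-\alpha'_j|\le(\alpha_i-\alpha_j)^2/4\delta$. Also
$\tr A'[B,C]=\sum_{i,j}(\alpha'_i-\alpha'_j)B_{ij}C_{ji}$. The
Cauchy--Schwarz inequality, applied to each part, gives
\[
\bigl|\tr A[B,C]\bigr|\le\delta\sqrt D\,\|[B,C]\|
+\frac{\|[A,B]\|\,\|[A,C]\|}{4\delta}.
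\]
The infimum over $\delta$ yields eq.~(\ref{iso}).

For each simple factor of the gauge algebra take its smallest faithful
representation, of dimension $N_i$, with Hermitian generators $t_a$.
Write $\tr t_at_b=c_i\,a\cdot b$, and define
\[
\hat g_i^{\,2}=\frac{12\,c_i}{N_i(N_i^2-1)},\qquad
\frac1{g_*^2}=\sum_i\frac1{\hat g_i^{\,2}} .
\]
For SU(2), $\hat g_i$ is the usual coupling. By eq.~(\ref{iso}), the
$i$-th factor contributes to $|a\cdot[b,c]|$ at most
$(|[a,b]_i|\,|[b,c]_i|\,|[c,a]_i|/\hat g_i)^{1/2}$, where the subscript
denotes the component in that factor. Abelian factors contribute
nothing. H\"older's inequality with four equal exponents then gives
\begin{equation}
g_*\,(a\cdot[b,c])^2\le|[a,b]|\;|[b,c]|\;|[c,a]| .
\label{lie}
\end{equation}

The second result is this. \emph{If there are exactly three photons and
$g_*>2^{3/2}\max(e_\gamma,km^2)$, then}
\begin{equation}
e_\gamma\le2^{3/4}\,\frac{k^{3/2}}{\sqrt{g_*}}\;m_1m_2m_3 .
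\label{triplet}
\end{equation}

Indeed, put $\eta_{ij}=km_im_j$. By eq.~(\ref{h}),
$|[\gamma_i,\gamma_j]|^2\le e_\gamma^2+\eta_{ij}^2$, so
eq.~(\ref{lie}) gives
\begin{equation}
g_*e_\gamma^2\le2^{3/2}\max(e_\gamma,\eta_{12})
\max(e_\gamma,\eta_{13})\max(e_\gamma,\eta_{23}).
\label{max}
\end{equation}
Suppose that $e_\gamma>\eta_{12}$. Then the first maximum is $e_\gamma$.
Since $\eta_{13}\eta_{23}=\eta_{12}km_3^2$, the product of the other two
is at most $e_\gamma\max(e_\gamma,km^2)$. This contradicts the condition
on $g_*$. Hence $e_\gamma\le\eta_{12}\le\eta_{13}\le\eta_{23}$, and
eq.~(\ref{max}) becomes eq.~(\ref{triplet}).

The condition on $g_*$ holds by a wide margin, because a very weakly
coupled simple factor would add to the number of photons. To see this,
let $s_i$ be the largest operator norm of $\theta_x$, $T^L_x$ and
$T^R_x$ over unit vectors $x$ in the $i$-th factor. For such $x$,
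\[
|(1-P)x|\le m(x)/M\le s_i|v|/M .
\]
Suppose that the right side is at most $0.2$. Then $P$ is injective on
the factor, which has dimension at least three, and so maps it onto the
triplet. Choose the unit vector $x$ with $Px$ along $u$. Then
$s_i\ge|q\cdot x|\ge e\sqrt{0.96}-0.2|q'|>0.09$. In all cases,
therefore, $s_i\ge\min(0.09,\,0.2M/|v|)$, and
\[
g_*\ge\frac1R\min\left(0.09,\ \frac{0.2M}{|v|}\right),\qquad
R^2=\sum_i\frac{s_i^2}{\hat g_i^{\,2}} .
\]
The number $R$ depends only on the group and its representations. For
one SU(2) it is the largest isospin of a scalar or fermion.

Let $|v|\le10^{19}$~GeV and $R\le100$. Then $g_*>10^{-20}$, and the
condition on $g_*$ follows from eq.~(\ref{num}) and the value of $k$.
For a triplet with $m=10^{-18}$~eV, eq.~(\ref{triplet}) gives
\begin{equation}
e_\gamma/e<3\cdot10^{-75}.
\label{tripnum}
\end{equation}
With the dispersion limit on $m$ it gives $3\cdot10^{-62}$.

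If electric charge is an unbroken gauge symmetry, then $m_1=0$, and
eq.~(\ref{triplet}) gives $e_\gamma=0$. \emph{A triplet made of a
massless neutral photon and two charged ones is thus excluded, however
small the charge.} With the other assumptions kept, the only escape is
to violate the condition on $g_*$, which takes $R>10^{28}$. This proves
the remark of ref.~\cite{Okun06} that huge multiplets are unavoidable,
and extends it to any gauge group, with or without heavy twins.

If all three photons are massive, a charged triplet does exist, and the
electron needs no partner. Take the group
${\rm U}(1)^3\times{\rm SU}(2)$, with fields $V^j$ and $W^j$, $j=1,2,3$,
and an SU(2) coupling $g_2$ of ordinary size. Introduce three real
triplets $\phi_j$, and three doublets $\chi_j$ with covariant
derivatives $\partial-\frac i2g_2(\sigma\cdot W-\epsilon_jV^j)$, where
$0<\epsilon_j\ll1$. Let the potential be
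\[
\lambda\sum_{i,j}(\phi_i\cdot\phi_j-v_0^2\delta_{ij})^2
+\lambda\sum_j|\chi_j^\dagger\sigma\chi_j-4v_0\phi_j|^2,
\qquad\lambda>0 .
\]
It reaches its minimum, zero, when $\phi_j$ has length $v_0$ and lies
along the $j$-th axis, $\sigma^j\chi_j=\chi_j$, and
$\chi_j^\dagger\chi_j=4v_0^2$. The vector mass terms are then
\[
\frac{M^2}{8}\sum_j\left(4(W^j)^2-2\epsilon_jV^jW^j
+\epsilon_j^2(V^j)^2\right),\qquad M^2=8g_2^2v_0^2 .
\]
Three vector bosons have masses just above $M$. The other three are the
photons $\gamma_j=V^j\cos\beta_j+W^j\sin\beta_j$, with
$\beta_j\simeq\epsilon_j/4$ and $m_j\simeq\sqrt3\,\beta_jM$. Their
charge is
\begin{equation}
e_\gamma=g_2\sin\beta_1\sin\beta_2\sin\beta_3
\simeq\frac{g_2\,m_1m_2m_3}{3\sqrt3\,M^3}.
\end{equation}
Here $g=g_*=g_2$, so eq.~(\ref{triplet}) is attained within a factor of
25. Its dependence on the masses cannot be improved.

Add a Dirac electron that is an SU(2) singlet and couples to
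$\sum_jn_jV^j$, with $n$ a unit vector. The theory is renormalizable and
free of anomalies, and the electron is stable. Light is emitted in the
state $u\simeq\sum_jn_j\gamma_j$. If $m_1\ll m_2$, the static field of
electrons at distances $1/m_2\ll r\ll1/m_1$ points along $\gamma_1$. In
this field a fraction $1-n_1^2$ of the emitted light has charge
$\pm e_\gamma$. So a consistent theory with charged light, whose
existence was questioned in refs.~\cite{Okun05,Altschul}, can be written
down.

These results have three limitations. The first is that the numbers are
theoretical consequences of the mass limits and of assumptions
(i)--(iii), not new measurements. The mass limits were derived for one
photon, and I use them to decide which vector bosons count as photons.
If there is a vector boson of intermediate mass, that mass must be taken
for $M$, and the bounds weaken accordingly.

The second is that light can oscillate in flight into other members of
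the multiplet, as in paraphoton models \cite{Okun82}. Along a ray of
frequency $\omega$, eq.~(\ref{wave}) reduces to $i\,d\psi/dz=H\psi$,
with $H=S/2\omega-Q_w{\cal A}$ and ${\cal A}$ the component of the
potential along the ray. The evolution is unitary, so for $\psi(0)=u$
\[
|\psi(L)-u|\le\int_0^L|Hu|\,dz
\le\frac{m^2L}{2\omega}+\int_0^Le_\gamma(w)\,|{\cal A}|\,dz .
\]
The first term is a mass effect, which eq.~(\ref{main}) does not
restrict. The second is the frequency-independent effect sought in
ref.~\cite{Altschul}.

The third is that I have not proved a bound on radiative corrections.
Loops of heavy charged particles can induce a vertex
$F^{\mu\nu}D_\mu\phi\,D_\nu\phi$. By power counting it imitates a charge
of order $e\,m^2/(16\pi^2\Lambda^2)$. This estimate is well below
eq.~(\ref{limit}) but can exceed eq.~(\ref{tripnum}). The latter should
therefore be read as a bound on the charge in the Lagrangian, and
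eq.~(\ref{limit}) as the one to compare with observation.

\end{document}
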